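\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
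\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\title[Discreteness without a polarization]{Discreteness of minimal models without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A family will be a proper holomorphic submersion $f:V\to U$ with connected fibres $V_u$ over a connected complex manifold $U$. Neither $V$ nor the fibres have to be algebraic.

\begin{definition}\label{var} \
\begin{enumerate}
\item[i.] A compact connected complex manifold $F$ is \emph{minimal} if $\omega_F$ has non-negative degree on every curve. A \emph{minimal model} of a compact manifold is a minimal manifold bimeromorphic to it. In particular, our minimal models are smooth.
\item[ii.] $\Var(f)$ is the least $\eta$ for which some non-empty open set $U'\subset U$ has a holomorphic map $\pi:U'\to\C^\eta$ such that $V_u$ and $V_{u'}$ are bimeromorphic whenever $\pi(u)=\pi(u')$.
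\item[iii.] $\ks(f)$ is the rank of the Kodaira--Spencer map $T_{U,u}\to H^1(V_u,T_{V_u})$ at a general point $u$.
\end{enumerate}
\end{definition}

For an algebraic family of polarized manifolds with torsion canonical sheaf, Viehweg and Zuo proved that the variation is the dimension of the image of $U$ in the moduli scheme (\cite{VZ}, Theorem 1.2). They attribute the canonically polarized case to Maehara, and the extension to semiample canonical sheaves to Kawamata (see also \cite{LL}, 6.1). Serebrennikov has recently strengthened this discreteness to finiteness: a set of crepant birational projective good minimal models is finite up to isomorphism, as soon as they carry very ample sheaves of bounded degree (\cite{S1} and \cite{S2}, Theorem B). He also allows klt pairs. The case of Calabi--Yau threefolds goes back to Szendr\H oi \cite{Sz}.

All these results require a polarization, and the aim of this article is to remove it. The formula for the variation turns out to need neither algebraicity, nor a K\"ahler metric, nor pluricanonical forms.

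\begin{theorem}\label{thmA}
For every family $f:V\to U$ of minimal manifolds one has $\Var(f)=\ks(f)$. Moreover, a compact complex manifold has at most countably many minimal models, up to isomorphism.
\end{theorem}

We explain in \ref{recover} how this contains the theorem of Viehweg and Zuo.

Finiteness is harder to obtain. The projective members of a family of K\"ahler manifolds need not be bounded, even over a small disk, as one sees for K3 surfaces. What does persist under small deformations is the following substitute for an ample sheaf.

\begin{definition}\label{weak}
A \emph{weak polarization} of a compact K\"ahler manifold $F$ is a class $a\in H^2(F,\Z)$ whose Hodge component $a^{1,1}$ is a K\"ahler class. Its \emph{degree} is $a^{\dim F}$. If $\omega_F$ is semiample, the \emph{fibre degree} of $a$ is its degree on a general fibre $G$ of the Iitaka fibration.
\end{definition}

A finite \'etale covering of $G$ is the product of a torus and of simply connected Calabi--Yau and hyperk\"ahler manifolds \cite{Be}. We call the simply connected ones the \emph{factors} of $G$. For a projective hyperk\"ahler manifold $S$ consider the condition
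\begin{enumerate}
\item[(S)] On every projective minimal model of $S$, nef invertible sheaves are semiample.
\end{enumerate}
This is the hyperk\"ahler SYZ conjecture, known for K3 surfaces and for all the deformation types found so far. A general proof is announced in \cite{O}. We do not use it, and keep (S) as a hypothesis in the one case where it is needed.

\begin{theorem}\label{thmB}
Let $F$ be a compact K\"ahler manifold with $\omega_F$ semiample, and let $G$ be a very general fibre of its Iitaka fibration. Assume one of the following.
\begin{enumerate}
\item[a.] $\kappa(F)=0$.
\item[b.] $H^0(G,\Omega^2_G)=0$.
\item[c.] $F$ is projective, and the hyperk\"ahler factors of $G$ satisfy {\rm (S)}.
\end{enumerate}
Then for each $d$ there are, up to isomorphism, only finitely many K\"ahler minimal models of $F$ with a weak polarization of fibre degree at most $d$.
\end{theorem}

\begin{corollary}\label{corfam}
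Let $F$ be as in \ref{thmB}, and let $f:V\to U$ be any family of minimal K\"ahler manifolds. Over each compact subset of $U$, the fibres bimeromorphic to $F$ fall into finitely many isomorphism classes. The same holds over all of $U$ if some section of $R^2f_*\Z$ is a weak polarization on every fibre.
\end{corollary}

One has to count isomorphism classes here, and not points of $U$, since isomorphic fibres can be dense in the Kuranishi family of a torus. When the Iitaka fibration is elliptic, no bound is needed.

\begin{corollary}\label{corell}
A compact K\"ahler manifold $F$ with $\omega_F$ semiample and $\kappa(F)=\dim F-1$ has only finitely many K\"ahler minimal models, up to isomorphism.
\end{corollary}

For projective $F$ this is due to Kawamata \cite{Ka} in dimension three, and to Filipazzi, Hacon and Svaldi \cite{FHS} in general.

Kawamata and Matsuki conjecture that a projective manifold has finitely many minimal models, with no condition on degrees. We do not prove this. Theorem \ref{proj} shows that, granting (S), a bound is required only on the Calabi--Yau factors of $G$ and on hyperk\"ahler factors with $b_2=4$, should these exist. Theorem \ref{thmB} makes no assertion for non-projective $F$ with $\kappa(F)>0$ and $H^0(G,\Omega^2_G)\neq0$.

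Theorem \ref{thmA} is shown in Section \ref{sectks}, by extending vector fields. Section \ref{sectzero} treats Kodaira dimension zero, and Section \ref{sectproj} projective fibre spaces. In Section \ref{secttwist} we reduce the remaining cases to the latter, by twisting all minimal models of $F$ at once.

\section{Bimeromorphic fibres and the Kodaira--Spencer map}\label{sectks}

All complex spaces are second countable. We start with a well known fact.

\begin{lemma}\label{small}
A bimeromorphic map between minimal manifolds $F$ and $F'$ is an isomorphism outside of analytic subsets of codimension at least two. The sheaves $\omega_F$ and $\omega_{F'}$ have the same pullback to a common resolution.
\end{lemma}

\begin{proof}
Let $p:W\to F$ and $q:W\to F'$ resolve the map, and write
$$K_W=p^*K_F+E=q^*K_{F'}+E'.$$
The divisors $E$ and $E'$ are effective, and their supports are the exceptional loci. Now $E-E'$ is $p$-nef and $p_*(E'-E)\geq0$. The negativity lemma (\cite{W}, 1.3, in the analytic case) gives $E'\geq E$. By symmetry $E=E'$.
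\end{proof}

So $F$ and $F'$ have the same fundamental group, the same second cohomology and the same holomorphic tensor fields. If $\omega_F$ is semiample, then so is $\omega_{F'}$, and the two Iitaka fibrations have the same base.

The use of a countable parameter space for graphs in the next proof is familiar from the algebraic case (see \cite{BBB}).

\begin{proposition}\label{count}
Let $f:V\to U$ be a smooth proper morphism with connected fibres over a reduced complex space, and let $F$ be a minimal manifold. The set of $u\in U$ for which $V_u$ is a minimal model of $F$ is the union of the images of countably many holomorphic maps $h_k:T_k\to U$, where $T_k$ is a polydisk and $V\times_UT_k\to T_k$ is a trivial family.
\end{proposition}

\begin{proof}
The pairs consisting of a point $u\in U$ and a compact cycle of dimension $\dim F$ in $F\times V_u$ form a second countable reduced complex space \cite{BM}. It is a countable union of manifolds. Let $T$ be one of them, put $V_T=V\times_UT$, and let $\Gamma\subset F\times V_T$ be the support of the universal cycle, with its proper projections
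$$p:\Gamma\to F\times T\quad\mbox{and}\quad q:\Gamma\to V_T.$$
Call $t\in T$ good if its cycle is the reduced graph of a bimeromorphic map onto a minimal fibre. Countably many members of any open covering of the set of good points suffice to cover it. So we only have to show that $V_T\to T$ is trivial near a good point $t$.

Let $B\subset\Gamma$ be the analytic set where $p$ or $q$ is not a local isomorphism. Near a point at which the cycle $\Gamma_t$ is the graph of a local isomorphism, the family of cycles is a multigraph of degree one. It is therefore the graph of a local isomorphism depending holomorphically on the parameter, and the point is not in $B$. By \ref{small} the set $q(B)$ has codimension at least two in the fibre over $t$. Shrinking $T$ to a polydisk, the same holds in all fibres.

Over the connected manifold $V_T\setminus q(B)$ the map $q$ is a finite \'etale covering, and the fibre over $t$ shows that its degree is one. Hence
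$$p\circ q^{-1}:V_T\setminus q(B)\longrightarrow F\times T$$
is a local isomorphism over $T$. The pullbacks of the coordinate vector fields of $T$ extend to $V_T$ by Hartogs' theorem. Their flows trivialize $V_T$ near $t$.
\end{proof}

\begin{proof}[Proof of \ref{thmA}]
Let $U_0\subset U$ be a dense Zariski open set over which the sheaves $R^if_*T_{V/U}$ are locally free and compatible with base change, and over which the Kodaira--Spencer map has constant rank. Its kernel is the image of $f_*T_V\to T_U$, hence a foliation of codimension $\ks(f)$ on $U_0$. Along the leaves $f$ is locally trivial. So $\Var(f)\leq\ks(f)$.

Conversely, $U_0$ contains a submanifold $Y$ of codimension at most $\Var(f)$ over which all fibres are bimeromorphic. Over $U_0$ the maps $h_k$ in \ref{count} are tangent to the foliation. So $Y$ is covered by countably many local leaves, and Baire's theorem gives $\Var(f)\geq\ks(f)$.

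There are countably many compact differentiable manifolds. On each of them the space of complex structures is second countable for the $C^\infty$ topology, and every structure close to a given one occurs in its Kuranishi family. Hence countably many Kuranishi families contain all compact complex manifolds, and the last assertion follows from \ref{count}.
\end{proof}

\begin{remark}\label{recover}
Let $f$ be an algebraic family of polarized manifolds with semiample canonical sheaves. Write $\Var_{\rm alg}(f)$ for the variation as defined in \cite{VZ}, 1.1, and $\psi:U\to P_h$ for the map to the moduli scheme of polarized manifolds up to numerical equivalence. Since $\psi$ is constant on the leaves above,
$$\Var(f)\leq\Var_{\rm alg}(f)\leq\dim\psi(U)\leq\ks(f).$$
By \ref{thmA} all four numbers agree. For canonical polarizations, and for torsion canonical sheaves, the map to $M_h$ is constant on the leaves as well. In the second case this holds because $\Aut^0$ acts transitively on the deformations of an ample sheaf. One obtains \cite{VZ}, Theorem 1.2, and Kawamata's extension of it.
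\end{remark}

\section{Manifolds of Kodaira dimension zero}\label{sectzero}

Weak polarizations remain weak polarizations under restriction to submanifolds and under finite \'etale pullback.

\begin{lemma}\label{wp} \
\begin{enumerate}
\item[i.] A weak polarization $a$ of an $n$-fold satisfies $0<(a^{1,1})^n\leq a^n$.
\item[ii.] In a family of K\"ahler manifolds, each point of the base has a neighborhood over which some section of $R^2f_*\Z$ is a weak polarization on every fibre.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $a$ by $\omega+\sigma+\bar\sigma$, with $\omega$ a K\"ahler form and $\sigma$ a holomorphic two-form. Then i) holds since the forms $\omega^{n-2k}\wedge\sigma^k\wedge\bar\sigma^k$ are non-negative.

A suitable multiple of a rational class close to a K\"ahler class is a weak polarization $a$ of the given fibre. By Kodaira and Spencer a K\"ahler form in $a^{1,1}$ extends to a smooth family of K\"ahler forms on the nearby fibres. The harmonic representative of $a$ varies continuously, so its $(1,1)$-part stays positive.
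\end{proof}

Let $G$ be a compact K\"ahler manifold with torsion canonical sheaf. By \cite{Be} it has a finite \'etale covering
$$\tilde G=A\times P,\qquad P=R_1\times\cdots\times R_r,$$
where $A$ is a torus and each $R_j$ is simply connected, and either hyperk\"ahler or Calabi--Yau with $h^{2,0}=0$. Further coverings only change $A$. So we may assume that $\pi_1(\tilde G)$ is the intersection of all subgroups of $\pi_1(G)$ of index less than some constant.

\begin{lemma}\label{split}
Every K\"ahler minimal model of $\tilde G$ is of the form $A\times\prod R'_j$, the bimeromorphic map being the product of the identity and of bimeromorphic maps $R_j\dashrightarrow R'_j$. An isomorphism between two such products is, up to a permutation of the simply connected factors, a product of isomorphisms.
\end{lemma}

\begin{proof}
By \ref{small} the model has trivial canonical sheaf, and the vector fields of $A$ extend to it. They integrate to an action of $A$. The projection to $A$ extends as well, and it is equivariant. Hence the model is $A\times P_1$, with $P_1$ a simply connected minimal model of $P$. By Bochner's principle the minimal idempotents of $H^0(P,{\mathcal E}nd\,T_P)$ are the projectors onto the $T_{R_j}$, and similarly for $P_1$. The bimeromorphic map identifies the two algebras, so it respects the product structures. The same argument applies to isomorphisms.
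\end{proof}

A weak polarization of $\tilde G$ is a sum of weak polarizations of $A$ and of the $R_j$. Their degrees are positive integers. So the degree on any subproduct is at most the total degree.

Assume that $Q$ is a product of factors with Picard number $\rho=h^{1,1}$. Then $Q$ is projective, and both $H^{1,1}$ and $H^{2,0}\oplus H^{0,2}$ are defined over $\Q$. By \ref{small} and \ref{wp} there is an integer $N>0$, depending only on $Q$, with the following property.
\begin{enumerate}
\item[$(*)$] If $a$ is a weak polarization of degree at most $d$ on a K\"ahler minimal model of $Q$, then $Na^{1,1}$ is an integral ample class of degree at most $N^{\dim Q}d$.
\end{enumerate}

The next lemma is contained in \cite{S1}, Theorems A and B, and for threefolds in \cite{Sz}. We include a short proof, which like theirs rests on periods.

\begin{lemma}\label{polarized}
Let $Q$ be a simply connected projective $m$-fold with $\omega_Q=\sO_Q$. Up to isomorphism there are finitely many pairs $(Q',L)$, with $Q'$ a minimal model of $Q$ and $L$ ample of degree at most $d$.
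\end{lemma}

\begin{proof}
By \cite{KM} and Matsusaka's big theorem the pairs occur in finitely many polarized algebraic families of simply connected manifolds with trivial canonical sheaf. Consider one of them, over a smooth variety $Y$.

Let $T(Q)$ be the smallest saturated Hodge substructure of $H^m(Q,\Z)/{\rm torsion}$ whose complexification contains $H^{m,0}$. For a birational morphism $p:W\to Q$ of projective manifolds $p_*p^*$ is the identity, so $p^*$ maps $T(Q)$ isometrically onto $T(W)$. Hence $T(Q')\simeq T(Q)$. Since $c_1(L)$ kills $H^{m,0}$, the lattice $T(Q')$ lies in the primitive cohomology.

Each pair thus gives an integral Hodge class $\iota$ in the polarized variation of Hodge structures $\Hom(T(Q),H^m_{\rm prim})$ on $Y$. The square of its norm is the rank of $T(Q)$. By \cite{CDK}, 1.1, the integral Hodge classes of bounded norm form an algebraic variety, finite over $Y$. Divide it into finitely many smooth connected strata. On a stratum containing one of our classes, $\iota$ is flat and injective, so the line $H^{m,0}=\iota(T(Q)^{m,0})$ is flat. By the local Torelli theorem the Kodaira--Spencer map vanishes on the stratum. The family is then locally trivial there, and so is the polarization, since the Picard group is discrete.
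\end{proof}

Let $S$ be a hyperk\"ahler manifold, with Beauville--Bogomolov form $(\ ,\ )$. We will use the following results.
\begin{enumerate}
\item[(H1)] Bimeromorphic maps induce parallel transport operators. Two hyperk\"ahler manifolds are isomorphic if a parallel transport operator respects the Hodge structures and takes a K\"ahler class to a K\"ahler class. The monodromy group has finite index in $O(H^2(S,\Z))$ (\cite{Hu}, \cite{Ve}, \cite{Ma}).
\item[(H2)] The K\"ahler cone of every K\"ahler minimal model of $S$ is one of the chambers into which the positive cone is cut by the hyperplanes $\delta^\perp$, where $\delta\in\NS(S)$ runs through the primitive MBM classes \cite{AV1}. This set of classes is invariant under monodromy Hodge isometries. For $b_2\geq5$ their squares are bounded (\cite{AV2}, \cite{AV3}).
\item[(H3)] If $S$ is projective with $b_2\geq5$, it has finitely many projective minimal models. Its nef cone contains a rational polyhedral cone whose translates under $\Aut(S)$ cover the ample cone (\cite{MY}, \cite{AV2}, \cite{AV3}). Both statements are trivial for projective $S$ with $\rho=1$.
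\item[(H4)] $\Aut(S)$ has finitely many conjugacy classes of finite subgroups (\cite{CF}, 1.4).
\end{enumerate}

The next statement is essentially in \cite{AV2}. We spell out the non-projective case.

\begin{lemma}\label{hk}
A hyperk\"ahler manifold $S$ with $\rho<h^{1,1}$ has finitely many K\"ahler minimal models.
\end{lemma}

\begin{proof}
By (H1) it suffices that the chambers form finitely many orbits under monodromy Hodge isometries. For $\rho\leq1$ there is at most one wall. Otherwise $b_2\geq5$, and by (H3) we may assume that $S$ is not projective. Then $\NS(S)$ is negative semidefinite \cite{Hu}. If it is definite, (H2) leaves finitely many walls.

If not, its radical is $\Z e$, and we normalize the classes $x$ in the positive cone by $(x,e)=1$. The chamber of $x$ is determined by the image of $x$ in the affine space
$$\{y\in\Hom(\NS(S),\R);\ y(e)=1\}.$$
The MBM classes have finitely many images in the definite lattice $\NS(S)/\Z e$. So they define a locally finite arrangement in this space. For $v\in2\NS(S)$ the transvection
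$$x\longmapsto x+(x,e)v-(x,v)e-\tfrac12(v,v)(x,e)e$$
is an integral Hodge isometry. It acts on the affine space as the translation by $(v,\ \cdot\ )$. For $v$ in a subgroup of finite index it is a monodromy operator. These translations act cocompactly, hence with finitely many orbits of chambers.
\end{proof}

\begin{proof}[Proof of \ref{thmB}, a)]
Here $G=F$. Write $\tilde F=A\times Q\times Q'$, where $Q$ is the product of the factors with $\rho=h^{1,1}$, and let $H$ be the Galois group. By \ref{split} each of the models in question is a quotient
$$F_i=(A\times Q_i\times Q'_i)/H.$$
The action is diagonal, and on $A$ it does not depend on $i$.

By $(*)$ the manifolds $Q_i$ carry $H$-invariant ample classes of bounded degree. By \ref{polarized} there are finitely many such polarized manifolds, and each has a finite automorphism group. So there are finitely many possibilities for $Q_i$ with its action.

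By \ref{hk} there are finitely many possibilities for $Q'_i$. An action of $H$ on it is determined, up to isomorphism, by the way $H$ permutes the factors and by the action of the stabilizer of one factor in each orbit. By (H4) there are finitely many choices, up to conjugation.
\end{proof}

\section{Projective fibre spaces}\label{sectproj}

Let $g:X\to Z$ be a surjective morphism with connected fibres from a projective manifold to a normal projective variety. Assume that some power of $\omega_X$ is a pullback from $Z$. Let $g_i:X_i\to Z$, $i\in\N$, be morphisms with the same properties, given with birational maps $X\dashrightarrow X_i$ over $Z$, called markings. Let $L_i$ be a $\Q$-divisor on $X_i$, ample over $Z$. As in \ref{small} the markings are isomorphisms in codimension one, and we use them to identify divisors and their numerical classes.

Write $K=\C(Z)$. Fix a point $z\in Z$ which is generic over a countable algebraically closed field of definition of all these data. A suitable isomorphism $\bar K\simeq\C$ then identifies the geometric generic fibres with the fibres $G$ and $G_i$ over $z$.

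Call a factor of $G$ \emph{tame} if it is hyperk\"ahler, satisfies (S), and has $b_2\geq5$ or $\rho=1$. This property is invariant under field automorphisms. Write
$$\tilde G=A\times P^t\times P^c,$$
with $P^t$ the product of the tame factors. We call $P^c$ the \emph{core}. By \ref{split} one has $\tilde G_i=A\times P^t_i\times P^c_i$.

\begin{theorem}\label{proj}
If the classes induced by the $L_i$ on the cores $P_i^c$ are integral and of bounded degree, then the $X_i$ fall into finitely many isomorphism classes over $Z$.
\end{theorem}

This statement is unconditional. For manifolds it contains \cite{S2}, Theorem B, which asks for bounded very ample sheaves on the total spaces. The passage from the generic fibre to $X$ will follow \cite{Ka}, \cite{FHS} and \cite{LZ}. Related descent results for cones are in \cite{Ga}.

We need two lemmas. The first is a case of Looijenga's Siegel property (\cite{Lo}, 3.8).

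\begin{lemma}\label{siegel}
Let $\Lambda$ be a lattice, $C\subset\Lambda_\R$ an open convex cone whose closure contains no line, and $\Pi\subset\bar C$ a rational polyhedral cone. Only finitely many automorphisms of $(\Lambda,C)$ have a fixed point in $\Pi\cap C$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of integral linear forms which are positive on $\bar C\setminus\{0\}$. For $x\in C$, only finitely many $\xi\in\Xi$ have $\xi(x)$ below a given bound.

Let $v_1,\dots,v_r\in\Lambda$ generate $\Pi$. A point $x\in\Pi\cap C$ is a combination with positive coefficients of some $v_j$, $j\in J$, and then $\sum_{j\in J}v_j\in C$. If $\xi$ minimizes $\xi(x)$, the vector $(\xi(v_j))_{j\in J}$ is minimal in the image of $\Xi$ in $\N^J$. By Dickson's lemma there are finitely many minimal vectors. So all minimizers, for all $x$, lie in one finite set $\Xi_0$.

An automorphism fixing $x$ maps some element of $\Xi_0$ into $\Xi_0$. The stabilizer of $\xi\in\Xi$ is finite, since it permutes the lattice points of each compact set $\bar C\cap\{\xi\leq c\}$.
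\end{proof}

The second is Shokurov's geography of models, with the usual proof (compare \cite{BCHM}, 7.1). We give it in order to record that only the pairs in the polytope need good minimal models. In this lemma minimal models of pairs are meant in the sense of the minimal model program.

\begin{lemma}\label{geo}
Let $Y\to Z$ be a morphism of normal projective varieties, with $Y$ $\Q$-factorial of dimension $n$. Let $\sP$ be a polytope of effective $\R$-divisors $\Delta$, for each of which $(Y,\Delta)$ is klt and has a good minimal model over $Z$. Then finitely many birational maps $Y\dashrightarrow Y_k$ provide a minimal model over $Z$ for all these pairs.
\end{lemma}

\begin{proof}
We use induction on $\dim\sP$. By compactness it suffices to treat a neighborhood of a given $\Delta_0\in\sP$. For all our pairs the minimal model program with scaling of an ample divisor terminates (\cite{Bi}, 1.9). The steps of such a program for $\Delta_0$ are negative for all nearby $\Delta$. Shrinking $\sP$ and replacing $Y$, we may therefore assume that $K_Y+\Delta_0\sim_{\R,Z}h^*M$ for a contraction $h:Y\to Z_1$ over $Z$ and for $M$ ample over $Z$. There is some $\delta>0$ such that $M$ has degree at least $\delta$ on all curves contracted in $Z$.

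Fix $0<s<1$ with $(1-s)\delta>2ns$, and consider
$$\Delta=(1-t)\Delta_0+t\Delta_1,\qquad\Delta_1\in\sP,\quad0<t\leq s.$$
Over $Z_1$ one has $K_Y+\Delta\sim_\R t(K_Y+\Delta_1)$. Let $Y'$ be an intermediate step of a program for $\Delta$ over $Z_1$, or a minimal model over $Z_1$. Then $(Y',\Delta_1)$ is klt. An extremal ray of $Y'$ over $Z$ which is negative for $K_{Y'}+\Delta$ is negative for $K_{Y'}+\Delta_1$. So it contains a curve on which the latter has degree at least $-2n$. By the choice of $s$ this curve is contracted in $Z_1$.

Hence a program for $\Delta$ over $Z$ is one over $Z_1$, and $(Y,\Delta_1)$ has a good minimal model over $Z_1$. Moreover every minimal model of $(Y,\Delta_1)$ over $Z_1$ is one of $(Y,\Delta)$ over $Z$. Now apply the induction hypothesis, over $Z_1$, to the proper faces of $\sP$.
\end{proof}

\begin{proof}[Proof of \ref{proj}]
It is enough to find, in every subsequence, a further subsequence which meets only finitely many isomorphism classes. So we may pass to subsequences, change the markings by elements of $\Bir(X_K)$, and replace $X$ by one of the $X_i$.

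By the choice of $\tilde G$, the morphism $\tilde G\to X_K$ is a pro-\'etale Galois covering. Its group $\sG$ acts semilinearly, and by \ref{split} it acts on $A$, $P^t$ and $P^c$ separately. A birational automorphism of $\tilde G$ which commutes with $\sG$ descends to $X_K$.

\begin{claim}\label{galois}
For $R=P^t$ or $P^c$, the group $\sG$ acts on $\Bir(R)$ through a finite quotient.
\end{claim}

\begin{proof}
The kernel $N$ of the action of $\Bir(R)$ on $\NS(R)$ consists of automorphisms fixing a polarization, so it is finite. An open subgroup of $\sG$ acts on $R$ as $\Gal(\bar K/K')$, for a model of $R$ over a finite extension $K'$ of $K$. We may assume that it acts trivially on $\NS(R)$ and on $N$. Extend the model to a smooth projective family with trivial relative canonical sheaf over a smooth variety $Y$ with $\C(Y)=K'$, such that $N$ acts faithfully on all fibres.

For $b\in\Bir(R)$ the map $\sigma\mapsto b^{-1}\sigma(b)$ is a homomorphism $\Gal(\bar K/K')\to N$. Consider a prime divisor of $Y$, and a discrete valuation ring above it in a finite Galois extension over which $b$ is defined. Over this ring $b$ is an isomorphism in codimension one, so it induces a birational automorphism of the special fibre. If $\sigma$ lies in the inertia group, $\sigma(b)$ induces the same one. So $b^{-1}\sigma(b)=1$.

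By purity of the branch locus the homomorphism factors through the fundamental group of $Y$. This group is finitely generated, so only finitely many homomorphisms occur. The intersection of their kernels is open and fixes every $b$.
\end{proof}

\begin{claim}\label{generic}
We may assume that there are effective semiample divisors $D_1,\dots,D_r$ on $X_K$ such that each $L_i|_{X_K}$ is ample, and numerically equivalent to a non-negative rational combination of the $D_j$.
\end{claim}

\begin{proof}
Choose an orbit of $\sG$ in $A(\bar K)$, say with $m$ elements. Take as new origin a point whose $m$-th multiple is the sum of the orbit. Then the translation parts of the elements of $\sG$ lie in $A[m]$. The linear parts act on $B_A=\Aut(A,0)$ through a finite quotient, since the endomorphism ring is finitely generated. For $R=P^t$ or $P^c$ put $B_R=\Bir(R)$.

Let $H$ be a finite quotient through which $\sG$ acts on all three groups $B_R$ and on $\NS(\tilde G)$. Then $B_R\rtimes H$ acts on $\NS(R)$ with finite kernel, preserving the big cone. The elements of $B_R^H$ which commute with $\sG$ form a subgroup $B^0_R$ of finite index. Indeed, for $R=A$ it contains those acting trivially on $A[m]$, and in the other cases it is the whole group.

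Let $\ell_i$ be the component of $L_i$ in $\NS(R)_\Q$. It is big and $H$-invariant. There are finitely many rational polyhedral cones, each contained in the nef cone of a marked projective minimal model of $R$, whose translates under $B_R$ contain all the $\ell_i$. For $A$ this is the cone theorem of \cite{PS}, and for $P^t$ it is (H3). For $P^c$ it follows from the assumption and from \ref{polarized}, the cones being rays spanned by ample classes.

Passing to a subsequence, $\ell_i=b_ip_i$ with $b_i\in B_R$ and with $p_i$ in one such cone. For $h\in H$ the element $b_i^{-1}hb_i$ fixes $p_i$. By \ref{siegel} there are finitely many possibilities for the map $h\mapsto b_i^{-1}hb_i$. If $b_i$ and $b_j$ give the same map, then $b_ib_j^{-1}\in B_R^H$. So we may assume that all $b_i$ lie in one coset $B_R^0b$.

After changing the markings, the classes of all the $L_i$ in $\NS(\tilde G)_\R$ therefore lie in one product $\Pi$ of three such cones. They are nef on one marked model $\tilde G'$, and $L_i$ is ample on $\tilde G_i$. By the base point free theorem $\tilde G'\dashrightarrow\tilde G_i$ is a morphism. It contracts no divisor and its target is smooth, so it is an isomorphism. Replacing $X$ by one of the $X_i$, we may assume that $\tilde G'=\tilde G$.

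Every rational class in $\Pi$ is now numerically equivalent to a semiample $\Q$-divisor. On $A$ this holds for all nef classes, on $P^t$ it is (S), and on $P^c$ the class is ample or zero. The invariant part $\Pi^H$ is a rational polyhedral cone. Represent a multiple of each of its generators by a base point free divisor on a finite \'etale covering of $X_K$. The direct images of these divisors are the $D_j$.
\end{proof}

\begin{claim}\label{linear}
In \ref{generic} one may replace numerical by $\Q$-linear equivalence.
\end{claim}

\begin{proof}
The group $\sA=\Aut^0(X_K)$ is an abelian variety of dimension $h^1(G,\sO_G)$. For a divisor $D$ on $X_K$ consider the homomorphism
$$\phi_D:\sA\to\Pic^0(X_K),\qquad x\mapsto x^*D-D.$$
It depends additively on the numerical class of $D$, and it is an isogeny for $D$ ample. By the Lang--N\'eron theorem $\sA(K)$ is an extension of a finitely generated group by a divisible one. So there is a finite set $\Sigma\subset\sA(K)$ such that every element of $\sA(K)\otimes\Q$ is, modulo $\sA(K)$, a rational convex combination of $\Sigma$.

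Let $D=\sum t_jD_j$ be numerically equivalent to $L_i|_{X_K}$. Then $L_i|_{X_K}\sim_\Q D+\phi_D(x)$ for some $x\in\sA(K)\otimes\Q$. Changing the marking by an element of $\sA(K)$, we may assume that $x=\sum_{y\in\Sigma}\lambda_yy$ is a convex combination. Then
$$L_i|_{X_K}\sim_\Q\sum_{y,j}\lambda_yt_j\,y^*D_j,$$
and we replace the $D_j$ by the finitely many $y^*D_j$.
\end{proof}

The divisors on $X$ which do not dominate $Z$ span a subspace of $N^1(X/Z)$. It is generated as a cone by finitely many effective ones, since such a divisor is contained in the pullback of an effective Cartier divisor on $Z$. Together with the closures of the $D_j$ we obtain effective divisors $E_1,\dots,E_s$ on $X$, all semiample on $X_K$. Each $L_i$ is, numerically over $Z$, a non-negative combination of them.

For $\epsilon>0$ small, the pairs $(X,\Delta)$ with $\Delta$ in
$$\sP=\Big\{\sum e_kE_k;\ e_k\geq0,\ \sum e_k\leq\epsilon\Big\}$$
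are klt, and $K_X+\Delta$ is semiample over a dense open subset of $Z$. A klt pair with this property has a good minimal model over $Z$ (\cite{HX}, 1.1, and \cite{Ha}, 1.2, for real coefficients). So \ref{geo} provides finitely many models $Y_k$.

Each $X_i$ is the log canonical model over $Z$ of some $(X,\Delta)$ with $\Delta\in\sP$. Hence there is a birational morphism $Y_k\to X_i$ over $Z$. It contracts no divisor, and since $X_i$ is smooth it is an isomorphism.
\end{proof}

\section{Reduction to the projective case}\label{secttwist}

For a Moishezon manifold $Y$ the Hodge structure $H^2(Y,\Q)$ embeds in that of a projective modification. So it is semisimple, and $\NS(Y)_\Q$ has a unique complement. Write $a_{\rm alg}\in\NS(Y)_\Q$ for the projection of a class $a$. It is compatible with pullbacks. In particular $a$ and $a_{\rm alg}$ have the same degree on each curve.

\begin{lemma}\label{ample}
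Let $g:Y\to Z$ be a morphism from a Moishezon manifold to a projective variety, and let $a\in H^2(Y,\Q)$. Assume that near each fibre there is a K\"ahler form $\omega$ with $a\cdot C=\int_C\omega$ for all curves $C$ in this fibre. Then $a_{\rm alg}$ is $g$-ample, and $Y$ is projective.
\end{lemma}

\begin{proof}
Let $\mu:W\to Y$ be a projective desingularization of a subvariety of dimension $k>0$ of a fibre. The class $\mu^*a_{\rm alg}$ is nef. The form $\mu^*\omega$ is semipositive, and positive near a general point $w$. By Lelong's inequality there is some $\epsilon>0$ with $\mu^*a_{\rm alg}\cdot C\geq\epsilon\,{\rm mult}_wC$ for all curves $C\subset W$. So the Seshadri constant at $w$ is at least $\epsilon$, and $(\mu^*a_{\rm alg})^k\geq\epsilon^k$.

By the Nakai--Moishezon criterion for algebraic spaces (\cite{Ko}, 3.11), $a_{\rm alg}$ is ample on each fibre, hence $g$-ample.
\end{proof}

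In the remaining cases of \ref{thmB}, let $g:F\to Z$ be the Iitaka fibration. We argue by contradiction. Let $g_i:F_i\to Z$, $i\in\N$, be pairwise non-isomorphic K\"ahler minimal models, marked over $Z$, with weak polarizations $a_i$ of fibre degree at most $d$.

\begin{proof}[Proof of \ref{thmB}, c)]
By \ref{ample} the classes $(a_i)_{\rm alg}$ are ample over $Z$. A factor of the core is either Calabi--Yau, or hyperk\"ahler with $b_2\leq4$ and $\rho\geq2$. In both cases $\rho=h^{1,1}$. So on $P_i^c$ the classes $(a_i)_{\rm alg}$ and $a_i^{1,1}$ agree. With $N$ as in $(*)$, Theorem \ref{proj} applies to $L_i=N(a_i)_{\rm alg}$ and gives a contradiction.
\end{proof}

From now on assume that $H^0(G,\Omega^2_G)=0$. By part a) we may assume that $\dim Z>0$. The Albanese map of $G$ is surjective, so $h^1(G,\sO_G)\leq1$. Moreover Bochner's principle gives
$$h^0(G,\wedge^qT_G)=h^q(G,\sO_G).$$
Let $\sV=g_*T_{F/Z}$ be the direct image of the sheaf of vertical vector fields. It is coherent and torsion free, of rank at most one. Fix a K\"ahler form $\omega$ on $F$.

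\begin{lemma}\label{bochner}
One has $R^2g_*\sO_F=0$, and contraction with $\omega$ defines an isomorphism $\sV\to R^1g_*\sO_F$.
\end{lemma}

\begin{proof}
We use the harmonic method of Enoki \cite{En}. Embed $Z$ in $\bP^M$ in such a way that $\omega_F^\delta=g^*\sO(1)$ for some $\delta>0$. For $m\geq2$ the sheaf $\mathcal E=g^*\sO(m)\otimes\omega_F^{-1}$ has a metric whose curvature is a positive multiple of the pullback of the Fubini--Study form.

Let $n=\dim F$, and represent a class in $H^q(F,g^*\sO(m))$ by a harmonic $\mathcal E$-valued $(n,q)$-form $u$. In the Bochner--Kodaira--Nakano identity both terms are non-negative, so both vanish. The first one says that $*u$ is holomorphic, hence a section $v$ of
$$\Omega_F^{n-q}\otimes\mathcal E=\wedge^qT_F\otimes g^*\sO(m).$$
In an orthonormal frame diagonalizing the curvature, with eigenvalues $\lambda_j$, the second one is $\sum_J(\sum_{j\in J}\lambda_j)|u_J|^2$. Its vanishing says that $v$ is tangent to the fibres.

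For $q=2$ it follows that $v=0$. For $q=1$ the form $u$ is, up to a constant, the contraction of $v$ with $\omega$. For $m\gg0$ the sheaf $R^qg_*\sO_F\otimes\sO(m)$ is generated by its space of global sections, which is $H^q(F,g^*\sO(m))$. Hence $R^2g_*\sO_F=0$, and $\sV\to R^1g_*\sO_F$ is surjective. It is injective since $\sV$ is torsion free and both sheaves have the same rank.
\end{proof}

Sections of $\sV$ commute, and they are complete because the fibres of $g$ are compact. Fix a finite Stein covering $\{B_\alpha\}$ of $Z$, and a vector space $W$ of cocycles mapping isomorphically to $H^1(Z,\sV)$. For $\xi=(\xi_{\alpha\beta})\in W$ glue the manifolds $g^{-1}(B_\alpha)$ by the automorphisms $\exp(\xi_{\alpha\beta})$. One obtains compact manifolds
$$g^\xi:F^\xi\longrightarrow Z,$$
which form a family over $W$ with $F^0=F$. Its Kodaira--Spencer map at $0$ is the natural map $H^1(Z,\sV)\to H^1(F,T_F)$. Such twists go back to Kodaira's work on elliptic surfaces. For their use in algebraic approximation see \cite{CHL}. The next proof adapts the density criterion of Green and Voisin.

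\begin{lemma}\label{twist}
For some $\xi\in W$ the manifold $F^\xi$ is projective.
\end{lemma}

\begin{proof}
For small $\xi$ the manifolds $F^\xi$ are K\"ahler, and the spaces $H^2(F^\xi,\sO)$ form a holomorphic vector bundle, which we trivialize. For $a\in H^2(F,\R)=H^2(F^\xi,\R)$ consider
$$\Psi_a(\xi,\beta)=a^{0,2}_\xi-(g^\xi)^*\beta,\qquad\beta\in H^2(Z,\sO_Z).$$
The map $\Psi_{[\omega]}$ vanishes at $(0,0)$. By Griffiths' formula its derivative in the direction $\xi$ is, up to sign, the contraction of the Kodaira--Spencer class with $[\omega]$. By \ref{bochner} the Leray spectral sequence gives an exact sequence
$$H^2(Z,\sO_Z)\longrightarrow H^2(F,\sO_F)\longrightarrow H^1(Z,R^1g_*\sO_F),$$
and the composite $W\to H^2(F,\sO_F)\to H^1(Z,R^1g_*\sO_F)$ is an isomorphism. So $\Psi_{[\omega]}$ is a submersion at $(0,0)$. For $a$ rational and close to $[\omega]$, the map $\Psi_a$ therefore has a zero $(\xi,\beta)$ near the origin. As in \ref{wp}, the class $a^{1,1}_\xi$ is K\"ahler on $F^\xi$.

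Let $C\subset Z$ be a general linear section of dimension one, and let $Y$ be its preimage in $F^\xi$. It is a connected manifold. Since $H^2(C,\sO_C)=0$, the rational class $a|_Y$ is of type $(1,1)$, hence K\"ahler. So $Y$ is projective. Two general points of $F^\xi$ lie on such a $Y$, and can thus be joined by a curve. By Campana's theorem \cite{Ca} a compact K\"ahler manifold with this property is Moishezon, hence projective.
\end{proof}

\begin{proof}[Proof of \ref{thmB}, b)]
By \ref{small} and Hartogs' theorem the markings identify $g_{i*}T_{F_i/Z}$ with $\sV$. So we can twist all the $F_i$ by the cocycle $\xi$ of \ref{twist}. The markings commute with the gluing maps and induce bimeromorphic maps $F^\xi\dashrightarrow F_i^\xi$ over $Z$. In particular the $F^\xi_i$ are Moishezon. Some power of their canonical sheaves is trivial locally over $Z$, hence a pullback from $Z$.

Transport $a_i$ to a class $a_i^\xi$ on $F_i^\xi$ along the family $F_i^{t\xi}$, $t\in\C$. Over $B_\alpha$ this family is the product $g_i^{-1}(B_\alpha)\times\C$. So $a_i^\xi$ and $a_i$ have the same restriction to $g_i^{-1}(B_\alpha)$. By \ref{ample} the manifold $F_i^\xi$ is projective, and $L_i=(a_i^\xi)_{\rm alg}$ is ample over $Z$. As $h^{2,0}(G_i)=0$, the restriction of $L_i$ to $G_i$ equals that of $a_i$. It is integral, of degree at most $d$.

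By \ref{proj} we may assume that all $F_i^\xi$ are isomorphic over $Z$. If $\sV=0$ this is already a contradiction. Otherwise $\sV$ has rank one, and it is also the sheaf of vertical vector fields of each $F_i^\xi$. An isomorphism $F_i^\xi\to F_j^\xi$ over $Z$, combined with the markings, induces a birational automorphism of the general fibre $G$. On $H^0(G,T_G)$ it acts through an automorphism of the elliptic curve ${\rm Alb}(G)$. So the isomorphism acts on $\sV$ by a twelfth root of unity.

By the pigeonhole principle there are $i\neq j$ and an isomorphism $\psi:F_i^\xi\to F_j^\xi$ over $Z$ which acts trivially on $\sV$. It is given by isomorphisms $\psi_\alpha:g_i^{-1}(B_\alpha)\to g_j^{-1}(B_\alpha)$ with
$$\exp(\xi_{\alpha\beta})\circ\psi_\beta=\psi_\alpha\circ\exp(\xi_{\alpha\beta})=\exp(\xi_{\alpha\beta})\circ\psi_\alpha.$$
Hence the $\psi_\alpha$ agree on overlaps and define an isomorphism $F_i\to F_j$, a contradiction.
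\end{proof}

\begin{proof}[Proof of \ref{corell}]
Every K\"ahler minimal model has some weak polarization. In the last proof the bound $d$ served only to verify the assumption of \ref{proj}. If $G$ is an elliptic curve the core is a point, and this assumption is empty.
\end{proof}

\begin{proof}[Proof of \ref{corfam}]
By \ref{wp}, ii), the first assertion follows from the second one. Let $a$ be the given section of $R^2f_*\Z$, and write $n=\dim F$ and $\kappa=\kappa(F)$. The number $a^{n-\kappa}\cdot c_1(\omega_{V_u})^\kappa$ does not depend on $u$. If $V_u$ is bimeromorphic to $F$, it is the product of the fibre degree of $a$ with a positive number determined by the canonical ring of $F$. So the fibre degree is constant, and \ref{thmB} applies.
\end{proof}

\begin{thebibliography}{BCHM}
\bibitem[AV1]{AV1} Amerik, E., Verbitsky, M.: Rational curves on hyperk\"ahler manifolds. IMRN (2015) 13009--13045.
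\bibitem[AV2]{AV2} Amerik, E., Verbitsky, M.: Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds. Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 50} (2017) 973--993.
\bibitem[AV3]{AV3} Amerik, E., Verbitsky, M.: Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry. IMRN (2020) 25--38.
\bibitem[BM]{BM} Barlet, D., Magn\'usson, J.: Complex analytic cycles I. Grundlehren {\bf 356}, Springer (2019).
\bibitem[Be]{Be} Beauville, A.: Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle. J. Diff. Geom. {\bf 18} (1983) 755--782.
\bibitem[Bi]{Bi} Birkar, C.: Existence of log canonical flips and a special LMMP. Publ. Math. IH\'ES {\bf 115} (2012) 325--368.
\bibitem[BCHM]{BCHM} Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. {\bf 23} (2010) 405--468.
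\bibitem[BBB]{BBB} Bogomolov, F., B\"ohning, C., Graf von Bothmer, H.-C.: Birationally isotrivial fiber spaces. arXiv:1405.1389.
\bibitem[Ca]{Ca} Campana, F.: Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact. Invent. Math. {\bf 63} (1981) 187--223.
\bibitem[CF]{CF} Cattaneo, A., Fu, L.: Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds. Math. Ann. {\bf 375} (2019) 1783--1822.
\bibitem[CDK]{CDK} Cattani, E., Deligne, P., Kaplan, A.: On the locus of Hodge classes. J. Amer. Math. Soc. {\bf 8} (1995) 483--506.
\bibitem[CHL]{CHL} Claudon, B., H\"oring, A., Lin, H.-Y.: The fundamental group of compact K\"ahler threefolds. Geom. Topol. {\bf 23} (2019) 3233--3271.
\bibitem[En]{En} Enoki, I.: Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds. In: Einstein metrics and Yang--Mills connections, Dekker (1993) 59--68.
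\bibitem[FHS]{FHS} Filipazzi, S., Hacon, C., Svaldi, R.: Boundedness of elliptic Calabi--Yau threefolds. J. Eur. Math. Soc. {\bf 27} (2025) 3583--3650.
\bibitem[Ga]{Ga} Gachet, C.: Well-clipped cones behave themselves under all finite quotients, the cone conjecture under most. Preprint (2025).
\bibitem[HX]{HX} Hacon, C., Xu, C.: Existence of log canonical closures. Invent. Math. {\bf 192} (2013) 161--195.
\bibitem[Ha]{Ha} Hashizume, K.: Remarks on special kinds of the relative log minimal model program. Manuscripta Math. {\bf 160} (2019) 285--314.
\bibitem[Hu]{Hu} Huybrechts, D.: Compact hyperk\"ahler manifolds: basic results. Invent. Math. {\bf 135} (1999) 63--113. Erratum, {\bf 152} (2003) 209--212.
\bibitem[Ka]{Ka} Kawamata, Y.: On the cone of divisors of Calabi--Yau fiber spaces. Internat. J. Math. {\bf 8} (1997) 665--687.
\bibitem[Ko]{Ko} Koll\'ar, J.: Projectivity of complete moduli. J. Diff. Geom. {\bf 32} (1990) 235--268.
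\bibitem[KM]{KM} Koll\'ar, J., Matsusaka, T.: Riemann--Roch type inequalities. Amer. J. Math. {\bf 105} (1983) 229--252.
\bibitem[LL]{LL} Li, M.-L., Liu, X.-L.: Deformation rigidity for projective manifolds and isotriviality of smooth families. arXiv:2407.18491.
\bibitem[LZ]{LZ} Li, Z., Zhao, H.: On the relative Morrison--Kawamata cone conjecture. Preprint (2022). Part II by Z. Li, preprint (2023).
\bibitem[Lo]{Lo} Looijenga, E.: Discrete automorphism groups of convex cones of finite type. Compos. Math. {\bf 150} (2014) 1939--1962.
\bibitem[Ma]{Ma} Markman, E.: A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In: Complex and differential geometry, Springer (2011) 257--322.
\bibitem[MY]{MY} Markman, E., Yoshioka, K.: A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type. IMRN (2015) 13563--13574.
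\bibitem[O]{O} OpenAI: Numerical semiampleness of nef adjoint classes on compact K\"ahler manifolds. Preprint (2026), github.com/openai/math.
\bibitem[PS]{PS} Prendergast-Smith, A.: The cone conjecture for abelian varieties. J. Math. Sci. Univ. Tokyo {\bf 19} (2012) 243--261.
\bibitem[S1]{S1} Serebrennikov, D.: Constructibility aspects of the cone conjecture. arXiv:2604.27303.
\bibitem[S2]{S2} Serebrennikov, D.: Constructible properties of minimal models. arXiv:2611.25693.
\bibitem[Sz]{Sz} Szendr\H oi, B.: Some finiteness results for Calabi--Yau threefolds. J. London Math. Soc. {\bf 60} (1999) 689--699.
\bibitem[Ve]{Ve} Verbitsky, M.: Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds. Duke Math. J. {\bf 162} (2013) 2929--2986. Errata, {\bf 169} (2020) 1037--1038.
\bibitem[VZ]{VZ} Viehweg, E., Zuo, K.: Discreteness of minimal models of Kodaira dimension zero and subvarieties of moduli stacks. arXiv:math/0210310.
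\bibitem[W]{W} Wang, J.: On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces. Ann. Fac. Sci. Toulouse Math. {\bf 30} (2021) 813--897.
\end{thebibliography}
\end{document}
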